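\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A Short Proof of the Scaling Laws for One-Dimensional Step Systems with Generalized Lennard--Jones $(m,n)$ Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elastic attraction can drive the steps of a vicinal surface together into a bunch. Luo, Xiang and Yip described this effect for $N$ steps coupled by a Lennard--Jones $(m,n)$ potential with interaction range $N^\alpha$. They proved scaling laws for the minimum energy, the shortest terrace and the system size, in a bunching and a non-bunching regime. We give a short, self-contained proof of both of their main theorems. It uses only the balance of forces across a terrace, and it needs no trial configuration, energy comparison or covering argument. The conclusions are also stronger. They hold for all critical points, the logarithmic losses at $m=0$ disappear, and the size of the bunch is determined up to a constant factor throughout the bunching regime $-1<m<1<n$, $0<\alpha\le1$.
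\end{abstract}

\section{Introduction}

On a strained epitaxial film, an evenly spaced train of steps is unstable, and the steps gather into bunches. In the model of Tersoff et al.\ \cite{Tersoff}, the cause is a logarithmic attraction between steps, which is opposed at short distances by an inverse-square repulsion. Luo, Xiang and Yip \cite{LXY16} showed that an optimal bunch of $N$ steps in this model has energy of order $N^2\log N$, shortest terrace of order $N^{-1/2}$, and width of order $N^{1/2}$.

In \cite{LXY21} the same authors asked how these laws depend on the interaction. For exponents $-1<m<n$ they considered the pair potential
\begin{equation}\label{eq:V}
V(x)=-\frac{x^{-m}}{m}+\frac{x^{-n}}{n},\qquad V'(x)=x^{-m-1}-x^{-n-1},\qquad x>0,
\end{equation}
where $-x^{-s}/s$ stands for $\log x$ when $s=0$. As in their theorems, both coupling constants are normalized to one, so $V$ decreases on $(0,1]$ and increases on $[1,\infty)$. Given $0\le\alpha\le1$, a configuration $X_N=(x_1,\dots,x_N)$ with $x_1<\dots<x_N$ has energy
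\begin{equation}\label{eq:E}
E[X_N]=\sum_{1\le j<k\le N,\ k-j\le\lfloor N^\alpha\rfloor}V(x_k-x_j).
\end{equation}
The step model has $(m,n)=(0,2)$, and the classical Lennard--Jones chain has $(m,n)=(6,12)$. The two main theorems of \cite{LXY21} say that minimizers bunch when $-1<m<1<n$ and $\alpha>0$, and that they do not bunch when $m>1$ or $\alpha=0$. Scaling laws are given in each case.

The range $m>1$ belongs to the theory of one-dimensional crystallization; see Ventevogel \cite{Ventevogel}, Gardner and Radin \cite{GR}, and the review \cite{BL}. For $m>0$, $n>2$ and full interaction, Carrillo, Chipot and Huang \cite{CCH} proved that minimizers have diameter at least of order $N^{1-2/n}$. For $0<m<1<n$, Crismale, Kubin, Ninno and Ponsiglione \cite{CKNP} identified a $\Gamma$-limit of the rescaled energy, whose ground states have non-constant density. A continuum version of the $(m,n)$ step model is studied in \cite{LXY22}.

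The proof in \cite{LXY21} has four parts. It computes the energy of uniform step trains case by case. It optimizes the force and the energy of chains of steps. It converts bounds on the shortest terrace into bounds on the energy and back. Finally, it estimates the system size by a covering with dense and sparse intervals. In the present paper these parts are replaced by three short consequences of force balance. We evaluate that condition at the shortest terrace, integrate it over the position of a point inside the bunch, and sum it against the terrace lengths.

\section{Main Results}

Throughout, $N\ge2$. The letters $c$ and $C$, and the constants implied by $O(\cdot)$, are positive and depend only on $m,n,\alpha$. We write $A\asymp B$ for $cB\le A\le CB$. The infimum of \eqref{eq:E} is denoted by $E_N$. The following notions are those of \cite{LXY21}.

\begin{defi}[minimal terrace length and system size]
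The terrace lengths of $X_N$ are $l_i=x_{i+1}-x_i$ for $1\le i\le N-1$. We set $\lambda_N=\min_i l_i$ and $w_N=x_N-x_1$.
\end{defi}

\begin{defi}[bunching and non-bunching]
The parameters $(m,n,\alpha)$ lie in the bunching regime if $w_N/N\to0$ along every sequence of minimizers. They lie in the non-bunching regime if $\liminf w_N/N>0$ along every such sequence.
\end{defi}

Let $K=\min\{\lfloor N^\alpha\rfloor,N-1\}$, so that $N^\alpha/2\le K\le N^\alpha$ and $K\ge N^\alpha-1$. Put $d_{jk}=x_k-x_j=l_j+\dots+l_{k-1}$ and
\[
P=\{(j,k):1\le j<k\le N,\ k-j\le K\},\qquad P_i=\{(j,k)\in P: j\le i<k\}.
\]
Thus $P$ is the set of interacting pairs, and $P_i$ consists of those that straddle the $i$th terrace. The energy is a function of $l_1,\dots,l_{N-1}$, with $\partial E/\partial l_i=\sum_{P_i}V'(d_{jk})$. Hence $X_N$ is a critical point exactly when it satisfies the \emph{force balance}
\begin{equation}\label{eq:FB}
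\sum_{(j,k)\in P_i}d_{jk}^{-m-1}=\sum_{(j,k)\in P_i}d_{jk}^{-n-1},\qquad 1\le i\le N-1.
\end{equation}

\begin{thm}[bunching regime]\label{thm:B}
Let $-1<m<1<n$ and $0<\alpha\le1$, and put $\beta=\frac{(1-m)\alpha}{n-m}>0$. Every critical point $X_N$ of \eqref{eq:E} has the following properties.

\smallskip\noindent
(A) Energy scaling law:
\begin{align*}
E[X_N]&\asymp N^{1+n\beta}, && -1<m<0,\\
E[X_N]&=\tfrac{(n-1)\alpha}{n}N^{1+\alpha}\log N+O(N^{1+\alpha}), && m=0,\ \alpha<1,\\
E[X_N]&=\tfrac{n-1}{2n}N^{2}\log N+O(N^{2}), && m=0,\ \alpha=1,\\
-E[X_N]&\asymp N^{1+n\beta}, && 0<m<1.
\end{align*}
(B) Minimal terrace length: $\lambda_N\asymp N^{-\beta}$.

\smallskip\noindent
(C) System size: $w_N\asymp N^{1-\beta}$.
\end{thm}

\begin{thm}[non-bunching regime]\label{thm:NB}
Assume either (i) $1<m<n$ and $0<\alpha\le1$, or (ii) $-1<m<n$ and $\alpha=0$. Every critical point $X_N$ of \eqref{eq:E} has the following properties.

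\smallskip\noindent
(A) Energy scaling law: $-E[X_N]\asymp N$ in case (i), and $|E[X_N]|\le CN$ in case (ii).

\smallskip\noindent
(B) Minimal terrace length: $\lambda_N\asymp1$.

\smallskip\noindent
(C) System size: $w_N\asymp N$.
\end{thm}

\begin{cor}\label{cor}
Under the hypotheses of either theorem, minimizers exist, they satisfy (B) and (C), and $E_N$ satisfies (A). The parameters of Theorem \ref{thm:B} lie in the bunching regime, and those of Theorem \ref{thm:NB} lie in the non-bunching regime.
\end{cor}

\begin{rmk}
These statements contain Theorems 1 and 2 and Corollaries 1 and 2 of \cite{LXY21} (we use the numbering of the arXiv version). They improve on them in three ways.
\begin{enumerate}
\item The upper bound in \cite[Theorem 1(C)]{LXY21} is $w_N\le CN^{1-\beta'}$ for some $\beta'>0$, which does not match the lower bound. A matching exponent is obtained there only for $m\le0$ and $\alpha=1$, after a fixed fraction of the steps has been removed from each end, and with an arbitrarily small loss when $m=0$. Our bounds give $w_N\asymp N\lambda_N$, as anticipated in \cite[Remark 2]{LXY21}.
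\item For $m=0$, the lower bounds for $\lambda_N$ and $w_N$ in \cite{LXY21} carry a factor $(\log N)^{-1/n}$, and the lower bound for $E_N$ has an error of order $N^{1+\alpha}\log\log N$. Both losses are removed.
\item All the estimates, including the energy law, hold for every critical point.
\end{enumerate}
We do not treat $n\le1$ or $m=1$ with $\alpha>0$. These ranges also lie outside the two main theorems of \cite{LXY21}.
\end{rmk}

Several ingredients of the proof come from earlier work. Condition \eqref{eq:FB}, the bound $l_i\le1$, and the idea of testing \eqref{eq:FB} at the shortest terrace are taken from \cite{LXY16,LXY21}. Lemma \ref{lem:virial} is based on the classical virial identity, which Kiessling and Wales \cite{KW} recently applied to distances in Lennard--Jones clusters. The integration in Lemma \ref{lem:span} is a weighted form of a standard averaging argument for Riesz polarization; see Erd\'elyi and Saff \cite[proof of Theorem 2.4]{ES}. The step that we have not seen elsewhere is the reduction of \eqref{eq:FB} to such a polarization inequality, by factoring the repulsion across a terrace. No result from these papers is assumed below.

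Section \ref{sec:lemmas} contains the three lemmas. Theorem \ref{thm:B} is deduced in Section \ref{sec:B}, and Theorem \ref{thm:NB} and the corollary in Section \ref{sec:NB}.

\section{Proof of the Theorems}

\subsection{Useful Lemmas}\label{sec:lemmas}

In this subsection $-1<m<n$, $0\le\alpha\le1$, and $X_N$ is any critical point. We use repeatedly that $d_{jk}\ge(k-j)\lambda_N$. The first lemma compares the two sides of \eqref{eq:FB} at the shortest terrace.

\begin{lem}\label{lem:terrace}
Let $S=\sum_{r=1}^K r^{-m}$. Then $S^{-1/(n-m)}\le l_i\le1$ for all $i$.
\end{lem}

\begin{proof}
If $l_i>1$, every distance in \eqref{eq:FB} exceeds $1$, and the left side is strictly larger than the right. Hence $l_i\le1$.

Now choose $i$ with $l_i=\lambda_N$. The set $P_i$ contains $(i,i+1)$, and it contains at most $r$ pairs with $k-j=r$. Since $m+1>0$,
\[
\lambda_N^{-n-1}\le\sum_{P_i}d_{jk}^{-n-1}=\sum_{P_i}d_{jk}^{-m-1}\le\sum_{r=1}^K r\,(r\lambda_N)^{-m-1}=S\lambda_N^{-m-1}.\qedhere
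\]
\end{proof}

The second lemma bounds the largest distance between interacting steps. Attraction acts across every terrace and must be balanced by repulsion. This forces the potential $\sum_j|t-x_j|^{-(n+1)/2}$ to be large at every point $t$ of the bunch, and a limited number of steps can achieve that only on a short interval.

\begin{lem}\label{lem:span}
If $n>1$, then $D:=\max_{(j,k)\in P}d_{jk}\le CK^{\frac{n-1}{n-m}}$.
\end{lem}

\begin{proof}
Put $p=\frac{n+1}{2}>1$, and for $1\le j\le N$ define
\[
\nu_j=\min\{j,\,N+1-j,\,K\},\qquad \rho_j=D^{\frac{m+1}{n+1}}\,\nu_j^{-1/p}.
\]

\noindent\textbf{1. A pointwise bound.}
Let $x_i<t<x_{i+1}$. Set $a=\min\{i,K\}$ and $b=\min\{N-i,K\}$, and let
\[
L=\{i-a+1,\dots,i\},\qquad R=\{i+1,\dots,i+b\}.
\]
Then $P_i=\{(j,k)\in L\times R: k-j\le K\}$. If $(j',k')$ is the reflection of $(j,k)$ in the center of the rectangle $L\times R$, then $(k-j)+(k'-j')=a+b\le2K$. So at least one of the two pairs lies in $P_i$, and therefore $|P_i|\ge ab/2$.

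For $(j,k)\in P_i$, the arithmetic--geometric mean inequality gives $d_{jk}^2\ge4|t-x_j|\,|t-x_k|$. Hence, by \eqref{eq:FB},
\[
\frac{ab}{2}\,D^{-m-1}\le\sum_{P_i}d_{jk}^{-m-1}=\sum_{P_i}d_{jk}^{-2p}\le\frac12\sum_{j\in L}|t-x_j|^{-p}\sum_{k\in R}|t-x_k|^{-p}.
\]
Divide by $ab/2$. Since $\nu_j\le a$ on $L$ and $\nu_k\le b$ on $R$, we obtain
\[
D^{-m-1}\le\Big(\sum_{j\in L\cup R}\nu_j^{-1}|t-x_j|^{-p}\Big)^2,
\qquad\text{that is,}\qquad
1\le\sum_{j\in L\cup R}\Big(\frac{\rho_j}{|t-x_j|}\Big)^p.
\]
A sum of nonnegative terms that is at least $1$ remains so when each term is truncated at $1$. Thus
\begin{equation}\label{eq:point}
1\le\sum_{j\in L\cup R}\min\Big\{1,\Big(\frac{\rho_j}{|t-x_j|}\Big)^p\Big\}.
\end{equation}

\noindent\textbf{2. Integration.}
Choose $(u,v)\in P$ with $x_v-x_u=D$. For $u\le i<v$, the set $L\cup R$ is contained in
\[
J=\{j:1\le j\le N,\ u-K<j<v+K\},\qquad |J|\le3K.
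\]
Integrate \eqref{eq:point} over $x_u<t<x_v$, using $\int_{\mathbb R}\min\{1,(\rho/|s|)^p\}\,\D s=\frac{2p}{p-1}\rho$. This gives
\[
D\le\frac{2p}{p-1}\,D^{\frac{m+1}{n+1}}\sum_{j\in J}\nu_j^{-1/p}.
\]
Each value $r<K$ is taken by $\nu_j$ at most twice, so
\[
\sum_{j\in J}\nu_j^{-1/p}\le 3K\cdot K^{-1/p}+2\sum_{r=1}^K r^{-1/p}\le CK^{1-1/p}=CK^{\frac{n-1}{n+1}}.
\]
Therefore $D^{\frac{n-m}{n+1}}\le CK^{\frac{n-1}{n+1}}$, which is the claim.
\end{proof}

The third lemma reads off the energy from the geometry. Here $\zeta(s)=\sum_{r\ge1}r^{-s}$.

\begin{lem}\label{lem:virial}
Let $n>1$ and $Q=\sum_P d_{jk}^{-n}$. Then
\begin{equation}\label{eq:virial}
E[X_N]=\Big(\frac1n-\frac1m\Big)Q\quad(m\ne0),\qquad
E[X_N]=\sum_P\log d_{jk}+\frac{|P|}{n}\quad(m=0),
\end{equation}
and
\begin{equation}\label{eq:Q}
(N-1)\Big(\frac{w_N}{N-1}\Big)^{-n}\le Q\le\zeta(n)\,N\lambda_N^{-n}.
\end{equation}
\end{lem}

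\begin{proof}
Multiply \eqref{eq:FB} by $l_i$ and sum over $i$. Each pair $(j,k)$ collects the factor $l_j+\dots+l_{k-1}=d_{jk}$, so $\sum_P d_{jk}^{-m}=Q$. Substituting this into \eqref{eq:E} gives \eqref{eq:virial}. The lower bound in \eqref{eq:Q} is Jensen's inequality applied to $Q\ge\sum_i l_i^{-n}$. The upper bound holds because $P$ has at most $N$ pairs with $k-j=r$, and each of them has $d_{jk}\ge r\lambda_N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B} (Bunching Regime)}\label{sec:B}

\noindent\textbf{Proof of (B) and (C).}
Since $K\asymp N^\alpha$, we have $K^{-\frac{1-m}{n-m}}\asymp N^{-\beta}$. Since $m<1$, we have $S\le CK^{1-m}$. Lemmas \ref{lem:terrace} and \ref{lem:span} therefore give
\begin{equation}\label{eq:two}
\lambda_N\ge cN^{-\beta},\qquad D\le CKN^{-\beta}.
\end{equation}
The terraces split into $\lceil(N-1)/K\rceil\le2N/K$ blocks of at most $K$ consecutive terraces, and each block has length at most $D$. Hence
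\[
cN^{-\beta}\le\lambda_N\le\frac{w_N}{N-1}\le\frac{4D}{K}\le CN^{-\beta},
\]
which proves both (B) and (C).

\medskip\noindent\textbf{Proof of (A).}
By (B), (C) and \eqref{eq:Q}, we have $Q\asymp N^{1+n\beta}$. The factor $\frac1n-\frac1m$ in \eqref{eq:virial} is positive for $m<0$ and negative for $0<m<n$. This settles the case $m\ne0$.

Let $m=0$, so that $\beta=\alpha/n$. By \eqref{eq:two}, a pair in $P$ with $k-j=r$ satisfies
\[
c\,\frac rK\le\frac{d_{jk}}{KN^{-\beta}}\le C.
\]
Moreover, $|P|\le NK$ and $\sum_{r=1}^K\log(K/r)=\log(K^K/K!)\le K$. Taking logarithms and summing over $P$, we find from \eqref{eq:virial} that
\[
E[X_N]=|P|\log(KN^{-\beta})+O(NK)=\frac{(n-1)\alpha}{n}\,|P|\log N+O(N^{1+\alpha}).
\]
It remains to insert $|P|=NK-K(K+1)/2$. If $\alpha=1$, then $|P|=\frac12N^2+O(N)$. If $\alpha<1$, then $|P|=N^{1+\alpha}+O(N+N^{2\alpha})$, and $(N+N^{2\alpha})\log N=O(N^{1+\alpha})$. In both cases (A) follows. \qed

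\subsection{Proof of Theorem \ref{thm:NB} (Non-Bunching Regime)}\label{sec:NB}

In case (i) we have $S\le\zeta(m)$, so Lemma \ref{lem:terrace} gives $\zeta(m)^{-1/(n-m)}\le l_i\le1$ for all $i$. This proves (B) and (C). Then $Q\asymp N$ by \eqref{eq:Q}, and (A) follows from \eqref{eq:virial} because $\frac1n-\frac1m<0$.

In case (ii) we have $K=S=1$, so Lemma \ref{lem:terrace} gives $l_i=1$ for all $i$. Thus $\lambda_N=1$, $w_N=N-1$ and $E[X_N]=(N-1)V(1)$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
The set of configurations is open, so minimizers are critical points, and only their existence needs proof. If $\alpha=0$, then $E=\sum_iV(l_i)$ is minimized by taking all $l_i=1$.

Otherwise $n>1$, and we use the usual gap-closing argument (cf.\ \cite{CCH}). Replace each $l_i$ by $\min\{l_i,1\}$. Any distance that changes becomes smaller but stays at least $1$, so the energy does not increase. It thus suffices to minimize over $(l_i)\in(0,1]^{N-1}$. On this set $E$ is continuous and has compact sublevel sets, because $V\ge V(1)$ and $V(x)\to\infty$ as $x\to0^+$. Hence the minimum is attained. \qed

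\end{document}
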